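\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{branching}{Branching Rule}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\probPi}{\textsc{Connected Secluded $\Pi$-Subgraph}\xspace}
\newcommand{\probF}{\textsc{Connected Secluded $\cF$-Free Subgraph}\xspace}

\title{The Base of the Exponent for Connected Secluded Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is $t$-secluded if it has at most $t$ neighbors. The \probPi problem asks for a heavy connected $t$-secluded induced subgraph with property $\Pi$. When $\Pi$ is given by a finite set $\cF$ of forbidden induced subgraphs, Golovach, Heggernes, Lima and Montealegre solved it in time triple-exponential in $t$. Jansen, de Kroon and W{\l}odarczyk reduced the dependence to $2^{\Oh_\cF(t)}$. We give a randomized algorithm with dependence $(d^2/(d-1))^t$, where $d$ bounds the order of the graphs in $\cF$. For $d\ge3$, this base is exactly the worst-case growth rate of the number of seclusion-maximal sets, and any algorithm with a base below $d$ would be exponentially faster than exhaustive search for CNF satisfiability. We also go beyond finite sets $\cF$. The problem can be solved in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ for every CMSO-definable property of bounded treewidth, which is new already for trees. On the other hand, it is W[1]-hard for a hereditary property whose vertex deletion problem has a single-exponential algorithm.
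\end{abstract}

\section{Introduction}\label{sec:intro}

One of the basic algorithms of parameterized complexity concerns the deletion of $k$ vertices to destroy all induced copies of the graphs in a finite set $\cF$. If these graphs have at most $d$ vertices, then branching on a copy solves the problem in time $d^k\cdot n^{\Oh(1)}$~\cite{Cai}. The problem changes when we care about only one component of the remaining graph. A forbidden subgraph may now survive, provided that it is cut off from that component, and so the problem combines hitting with separation. In this paper we ask how much this combination costs.

A set $C$ of vertices of a graph $G$, or the subgraph it induces, is \emph{$t$-secluded} if $|N_G(C)|\le t$. Golovach, Heggernes, Lima and Montealegre~\cite{GHLM} introduced the following problem for a graph property $\Pi$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
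\probPi\\[2pt]
\begin{tabular}{@{}lp{0.85\textwidth}@{}}
\emph{Input:} & A graph $G$, weights $\omega\colon V(G)\to\mathbb{Z}_{>0}$, and integers $t\ge0$ and $w\ge1$.\\
\emph{Task:} & Decide whether there is a connected $t$-secluded set $C\subseteq V(G)$ such that $G[C]$ has property $\Pi$ and $\omega(C)\ge w$.
\end{tabular}
\end{minipage}}
\end{center}

When $\Pi$ forbids the graphs of a finite set $\cF$ as induced subgraphs, the problem is called \probF. The main theorem of~\cite{GHLM} solves it in time $2^{2^{2^{\Oh(t\log t)}}}\cdot n^{\Oh(1)}$. The best previous bound is $2^{\Oh_\cF(t)}\cdot n^{d+\Oh(1)}$, due to Jansen, de Kroon and W{\l}odarczyk~\cite{JKW}. They generalized the important separators of Marx~\cite{Marx} by enumerating all \emph{seclusion-maximal} sets. These are the connected $\cF$-free sets that cannot be extended to a larger such set without increasing the number of neighbors. Their theorem leaves the base of the exponent unspecified. Bla\v{z}ej et al.~\cite{BJORS} recently bounded the number of related maximal sets for every hereditary CMSO property, in the different setting where the boundary has to be a minimal separator between two given sets.

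Our main result, proved in Section~\ref{sec:finite}, shows that separation adds at most $2$ to the base $d$ of the deletion algorithm. For $d\ge2$, let
\[
\alpha_d=\frac{d^2}{d-1}=d+1+\frac1{d-1}.
\]

\begin{theorem}\label{thm:main}
Let $\cF$ be a finite set of graphs with at most $d$ vertices each, where $d\ge2$. Then \probF can be solved in polynomial space
\begin{itemize}
\item[(i)] by a randomized algorithm with one-sided error in time $\alpha_d^{\,t}\cdot n^{\Oh_\cF(1)}$, which is $\alpha_d^{\,t}\cdot n^{d+\Oh(1)}$ if all graphs in $\cF$ are connected, and
\item[(ii)] by a deterministic algorithm in time $(4d)^t\cdot(t+2)^{\Oh_\cF(1)}\cdot n^{d+\Oh(1)}$.
\end{itemize}
\end{theorem}

The algorithm in (i) chooses a random hitting set for all forbidden subgraphs, and then a random important separator between a root and this set. It never has to decide whether a particular forbidden subgraph is hit or cut off. Its analysis shows that for connected forbidden graphs, a vertex lies in at most $\alpha_d^{\,t}$ seclusion-maximal $t$-secluded sets.

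In Section~\ref{sec:tw} we turn to properties with infinitely many forbidden induced subgraphs. For trees, the double-exponential algorithm of~\cite{GHLM} was improved to $2^{\Oh(t\log t)}\cdot n^{\Oh(1)}$ by Donkers, Jansen and de Kroon~\cite{DJK}. We obtain time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ for trees and, more generally, for every CMSO-definable property of bounded treewidth.

Section~\ref{sec:lower} contains lower bounds. For $\cF=\{K_d\}$ with $d\ge3$, we prove unconditionally that the base $\alpha_d$ in the number of seclusion-maximal sets is optimal. For algorithms, the Exponential Time Hypothesis was used in~\cite{JKW} to exclude a dependence of $2^{o(t)}$. Subexponential parameterized algorithms have lately been derived from subexponential algorithms for satisfiability with short clauses~\cite{KPSXZ}, so we give bounds that do not rest on this hypothesis. We show that a dependence of $2^{o(t)}$ implies $\mathrm{FPT}=\mathrm{W}[1]$. We also show that a base below $d$ gives a base below $2$ for satisfiability with clauses of arbitrary length. For the optimization problem, our bounds thus leave the gap between $d$ and $\alpha_d$. Finally, we prove that fixed-parameter tractability of $\Pi$-\textsc{Deletion} does not carry over to \probPi in general. Section~\ref{sec:concl} lists open questions.

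\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and $n$ is the number of vertices of the input graph $G$. Arithmetic on weights has unit cost. For $C\subseteq V(G)$, we write $N_G(C)$, or $N(C)$, for the set of vertices outside $C$ that have a neighbor in $C$. A vertex set is \emph{connected} or \emph{$\cF$-free} if the subgraph it induces is. A \emph{copy} of a graph $F$ is a vertex set that induces a graph isomorphic to $F$. We often use that a connected set which meets $C$ but not $N(C)$ is contained in $C$.

For $S,T\subseteq V(G)$, let
\[
\lambda_G(S,T)=\min\{|N_G(Y)| : S\subseteq Y\subseteq V(G)\setminus T\},
\]
which is $\infty$ if $S\cap T\neq\emptyset$. This value is nondecreasing in both arguments. For disjoint $S$ and $T$, it equals by Menger's theorem the largest number of paths from $S$ to $T$ that are pairwise disjoint outside $S$, and it can be computed in polynomial time. A set $Y$ attaining the minimum is a \emph{minimizer}. The submodular inequality
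\[
|N(Y\cup Y')|+|N(Y\cap Y')|\le |N(Y)|+|N(Y')|
\]
shows that minimizers are closed under union and intersection. The largest minimizer consists of the vertices $v$ with $\lambda_G(S\cup\{v\},T)=\lambda_G(S,T)$. If $S$ is nonempty and connected, we denote by $R_G(S,T)$ the component of the largest minimizer that contains $S$. The next lemma is standard in the theory of important separators; see~\cite[Chapter~8]{book} and~\cite{JKW}.

\begin{lemma}\label{lem:push}
Let $S$ be nonempty, connected and disjoint from $T$, and let $R=R_G(S,T)$.
\begin{itemize}
\item[(a)] $|N(R)|=\lambda(R,T)=\lambda(S,T)$.
\item[(b)] $\lambda(R\cup\{v\},T)>\lambda(S,T)$ for every $v\in N(R)$.
\item[(c)] $|N(C\cup R)|\le|N(C)|$ for every $C\supseteq S$.
\item[(d)] If $\lambda(S,T\cup\{u\})=\lambda(S,T)$ for all $u$ in a set $L$, then $\lambda(S,T\cup L)=\lambda(S,T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be the largest minimizer. Since $N(R)\subseteq N(Y)$, the set $R$ is a minimizer, which gives (a). A vertex of $N(R)$ lies outside $Y$ and hence in no minimizer, which gives (b). We have $|N(C\cap R)|\ge\lambda(S,T)=|N(R)|$, so (c) follows from submodularity. For (d), choose for each $u\in L$ a minimizer avoiding $u$, and take their intersection.
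\end{proof}

The remaining tools are needed only in Section~\ref{sec:tw}. Treewidth, denoted $\tw$, does not increase under taking minors. A graph with $s$ vertices and treewidth at most $\eta$ is $\eta$-degenerate, so it has at most $\eta s$ edges and at most $2^\eta s$ nonempty cliques. For fixed $\eta$, a tree decomposition of width at most $\eta$ can be found in linear time if one exists~\cite{Bod}. The following is a special case of the algorithm of Kim et al.\ for \textsc{Planar-$\cF$-Deletion}.

\begin{lemma}[\cite{Kim}]\label{lem:twdel}
Fix $\eta$. Given $G$ and $k$, one can in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ find a set $Q$ with $|Q|\le k$ and $\tw(G-Q)\le\eta$, or report that there is none.
\end{lemma}

By CMSO we mean counting monadic second-order logic with quantification over sets of vertices and sets of edges. We use Courcelle's theorem in the following form.

\begin{lemma}[\cite{Cou,ALS,BPT}]\label{lem:cmso}
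\mbox{}
\begin{itemize}
\item[(a)] Fix a CMSO sentence $\varphi$ and an integer $b$. The graphs with an ordered boundary of at most $b$ vertices fall into finitely many CMSO-definable classes, called \emph{types}, with the following property. If two graphs of the same type are glued along the boundary to the same third graph, then the two results agree on $\varphi$.
\item[(b)] Fix $\eta$ and a CMSO formula $\psi(Z,Z')$ with two free vertex set variables. Suppose we are given an integer $c$ and a vertex-labeled graph of treewidth at most $\eta$ with weights $\omega$. Then we can in polynomial time find sets satisfying $\psi(Z,Z')$ and $|Z'|=c$ with $\omega(Z)$ maximum, or report that there are none.
\end{itemize}
\end{lemma}

\section{Properties defined by finitely many forbidden induced subgraphs}\label{sec:finite}

In this section $\cF$ is a fixed finite set of nonempty graphs with at most $d$ vertices each, and $d\ge2$. Following~\cite{JKW}, a connected $\cF$-free set $C$ is \emph{seclusion-maximal} if every connected $\cF$-free set $C'\supsetneq C$ satisfies $|N(C')|>|N(C)|$. Since weights are positive, a heaviest connected $t$-secluded $\cF$-free set is seclusion-maximal.

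A copy of a connected forbidden graph that meets an $\cF$-free set $C$ must also meet $N(C)$. This fails for disconnected forbidden graphs, and we first restore it. A \emph{piece} is a nonempty union of components of a graph in $\cF$; these are the partial forbidden graphs of~\cite{JKW}. Let $p$ be the number of pieces up to isomorphism.

For an $\cF$-free set $A$, consider the sets $U\setminus A$, where $U$ is a copy of a graph in $\cF$. Let $\cU_A$ be the family of the inclusion-minimal ones. We call its members \emph{obstacles}. They are nonempty, have size at most $d$, and can be listed in time $n^{d+\Oh(1)}$. A superset of $A$ is $\cF$-free if and only if it contains no obstacle.

\begin{lemma}\label{lem:anchor}
Let $C$ be $\cF$-free and let $A\subseteq C$. Let $W=U\setminus A\in\cU_A$, where $U$ is a copy of a graph in $\cF$. If $W$ meets $C$ but not $N(C)$, then $U\cap C$ is a nonempty union of components of $G[U]$, and the piece $G[U\cap C]$ has no copy in $A$.
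\end{lemma}

\begin{proof}
Since $U\subseteq W\cup A$, the set $U$ avoids $N(C)$. Hence there is no edge between $U\setminus C$ and $C$, which proves the first claim. Suppose that $A'\subseteq A$ is a copy of $G[U\cap C]$. Then $A'\cup(U\setminus C)$ is a copy of $G[U]$. Its part outside $A$ is $U\setminus C=W\setminus C\subsetneq W$, contradicting the minimality of $W$.
\end{proof}

\subsection{Sampling a seclusion-maximal set}

The following lemma is the core of the paper. Its procedure combines random branching for \textsc{Hitting Set} with a biased version of the branching for important separators. The main point is that a single random hitting set serves both the obstacles that are hit and the obstacles that are cut off.

\begin{lemma}\label{lem:sample}
Let $r\in V(G)$, and let $\cU$ be a family of nonempty vertex sets of size at most $d$. There is a randomized procedure, running in time polynomial in $n+|\cU|$, that outputs at most one set and has the following property. Suppose that
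\begin{itemize}
\item[(1)] $C$ is connected and contains $r$,
\item[(2)] every member of $\cU$ that meets $C$ also meets $N(C)$, and
\item[(3)] every connected set $C'\supsetneq C$ that contains no member of $\cU$ satisfies $|N(C')|>|N(C)|$.
\end{itemize}
Then the procedure outputs $C$ with probability at least $\alpha_d^{-|N(C)|}$.
\end{lemma}

\begin{proof}
The procedure has two phases.

\emph{Phase 1.} Start with $H=\emptyset$. While some $U\in\cU$ is disjoint from $H$, add a uniformly random vertex of $U$ to $H$. Let $H_0$ be the resulting set. If $r\in H_0$, stop without output.

\emph{Phase 2.} Start with $S=\{r\}$ and $H=H_0$, and repeat the following step. Replace $S$ by $R_G(S,H)$. If $N(S)\subseteq H$, output $S$ and stop. Otherwise pick $v\in N(S)\setminus H$. Add $v$ to $H$ with probability $1/d$, and add it to $S$ with the remaining probability.

Each phase has at most $n$ steps. Fix $C$ as in the statement and let $X=N(C)$. Define
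\[
\Phi(H)=\begin{cases} d^{\,|H\cap X|} & \text{if } H\cap C=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\]
Consider a step of Phase~1 that processes a set $U$. If $U\cap C=\emptyset$, then no outcome decreases $\Phi$. Otherwise, by~(2), $U$ contains a vertex of $X$, and this vertex is not yet in $H$. It is chosen with probability at least $1/d$, and then $\Phi$ is multiplied by $d$. In both cases the conditional expectation of the new value of $\Phi$ is at least the old value. Therefore
\begin{equation}\label{eq:phi}
\mathbb{E}[\Phi(H_0)]\ge\Phi(\emptyset)=1.
\end{equation}

Now condition on an outcome $H_0$ with $H_0\cap C=\emptyset$. We follow the run of Phase~2 that maintains $S\subseteq C$ and $H\cap C=\emptyset$. Let $R=R_G(S,H)$. The set $C\cup R$ is connected. It avoids $H_0$, so it contains no member of $\cU$. By Lemma~\ref{lem:push}(c) it has at most $|N(C)|$ neighbors. Hence $R\subseteq C$ by~(3), and replacing $S$ by $R$ preserves the invariant. The vertex $v$ lies in $C$ or in $X$. In the first case our run adds it to $S$, and in the second case to $H$. When the run stops, $N(S)\subseteq H$ is disjoint from the connected set $C$, so $S=C$.

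The vertices that this run adds to $H$ are distinct vertices of $X\setminus H_0$. The value $\lambda(S,H)$ never decreases, and it is at most $|X|$ by the invariant. By Lemma~\ref{lem:push}(b), it increases whenever $v$ is added to $S$, so this happens at most $|X|$ times. The run therefore has conditional probability at least
\[
\Big(\frac1d\Big)^{|X|-|H_0\cap X|}\Big(1-\frac1d\Big)^{|X|}=\Phi(H_0)\cdot\alpha_d^{-|X|}.
\]
Taking the expectation over $H_0$ and using~\eqref{eq:phi} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:count}
Let $r\in V(G)$. The number of seclusion-maximal $t$-secluded sets that contain $r$ is at most $\alpha_d^{\,t}\cdot (n+1)^{dp}$. If all graphs in $\cF$ are connected, then it is at most $\alpha_d^{\,t}$. In that case we even have $\sum_C\alpha_d^{-|N(C)|}\le1$, where the sum is over all seclusion-maximal sets containing $r$.
\end{theorem}

\begin{proof}
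Let $C\ni r$ be seclusion-maximal. Choose $A\subseteq C$ with $|A|\le dp$ that contains a copy of every piece that has a copy in $C$. If all graphs in $\cF$ are connected, then no piece has a copy in $C$, and we take $A=\emptyset$. The set $C$ satisfies the conditions of Lemma~\ref{lem:sample} for $\cU=\cU_A$. Indeed, (2) follows from Lemma~\ref{lem:anchor}, and (3) holds because a superset of $A$ containing no obstacle is $\cF$-free. For a fixed $A$, the probabilities of the different outputs sum to at most $1$, and there are at most $(n+1)^{dp}$ choices for $A$.
\end{proof}

\subsection{Deterministic enumeration}

Without randomness we decide explicitly whether an obstacle is hit. The search tree below follows the strategy of Jansen et al.~\cite{JKW}, with the branches arranged so that the base is linear in $d$.

\begin{lemma}\label{lem:det}
Given $G$, $r$ and $t$, one can list a family that includes all seclusion-maximal $t$-secluded sets containing $r$, in time $(4d)^t\cdot(t+2)^{\Oh_\cF(1)}\cdot n^{d+\Oh(1)}$ and polynomial space.
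\end{lemma}

\begin{proof}
A \emph{state} is a tuple $(S,H,D,A)$ of vertex sets in which $S$ is connected and contains $r$, $S\cap H=\emptyset$, $D\subseteq H$, and $A$ is $\cF$-free. It \emph{fits} a set $C$ if $S\cup A\subseteq C$, $H\cap C=\emptyset$ and $D\subseteq N(C)$. We start from $(\{r\},\emptyset,\emptyset,\emptyset)$.

Write $G'=G-D$ and $\mu(S,T)=\lambda_{G'}(S,T\setminus D)$. We use three measures: $k=t-|D|$, $g=k-\mu(S,H)$, and the number $p'$ of pieces that have no copy in $A$. We discard every tuple that is not a state or has $g<0$. A state that fits a $t$-secluded set $C$ is never discarded, because $\mu(S,H)\le|N_{G'}(C)|\le k$.

To \emph{delete} a vertex means to add it to both $D$ and $H$. This lowers $k$ by one and $\mu(S,H)$ by at most one, so it does not increase $g$. Enlarging $S$, $H$ or $A$ increases none of the three measures. An obstacle in $\cU_A$ is \emph{live} if it is disjoint from $H$. Let $L$ be the union of the live obstacles. A vertex $u\in L$ is \emph{critical} if $\mu(S,H\cup\{u\})>\mu(S,H)$. In particular, every vertex of $L\cap S$ is critical.

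\begin{branching}\label{br:one}
If there is a critical vertex $u$, choose a live obstacle $W=U\setminus A$ containing it, where $U$ is a copy of a graph in $\cF$. Branch in the following ways:
\begin{itemize}
\item add $u$ to $H$;
\item delete one vertex of $W\setminus\{u\}$;
\item add to $A$ one nonempty union of components of $G[U]$ that has no copy in $A$.
\end{itemize}
\end{branching}

If there is no critical vertex, then $\mu(S,H\cup L)=\mu(S,H)$ by Lemma~\ref{lem:push}(d), and we use the second rule.

\begin{branching}\label{br:two}
Replace $S$ by $R=R_{G'}(S,(H\setminus D)\cup L)$. If $N_{G'}(R)=\emptyset$, output $R$. Otherwise pick $v\in N_{G'}(R)$ and branch in two ways:
\begin{itemize}
\item delete $v$;
\item add $v$ to $S$, and if the result is a state with the same value of $g$ as before this rule, apply Branching Rule~\ref{br:one} to it at once.
\end{itemize}
\end{branching}

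In the last situation a critical vertex does exist. Otherwise Lemma~\ref{lem:push}(d) would give $\mu(R\cup\{v\},H\cup L)=\mu(R\cup\{v\},H)$. As $g$ is unchanged, this equals the old value of $\mu(S,H\cup L)$, contradicting Lemma~\ref{lem:push}(b).

Suppose that the current state fits a seclusion-maximal $t$-secluded set $C$. We show that $C$ is output or that some child fits $C$. In Rule~\ref{br:one}, the first branch fits if $u\notin C$. If $u\in C$ and $W$ meets $N(C)$, then a branch of the second kind fits. In the remaining case, a branch of the third kind fits by Lemma~\ref{lem:anchor}.

In Rule~\ref{br:two}, the set $C\cup R$ is connected, contains $A$ and avoids $H$. An obstacle inside it would be live, hence disjoint from $R$, and hence inside $C$. So $C\cup R$ is $\cF$-free. By Lemma~\ref{lem:push}(c),
\[
|N_G(C\cup R)|\le|N_{G'}(C\cup R)|+|D|\le|N_{G'}(C)|+|D|=|N_G(C)|.
\]
Thus $R\subseteq C$. If $N_{G'}(R)=\emptyset$, then $R=C$. Otherwise $v\in C\cup N(C)$, and one of the two branches fits.

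Count an application of Rule~\ref{br:two} and the application of Rule~\ref{br:one} that it triggers as one step. Then the children of a node are of three kinds: at most one that lowers $g$, at most $d$ that lower $k$, and at most $2^d$ that lower $p'$. The measures are nonnegative and never increase. A node is therefore described by a sequence with at most $t$ steps of the first kind, at most $t$ of the second kind, and at most $p$ of the third kind. The number of such sequences is at most
\[
(t+1)^2\binom{2t}{t}d^{\,t}\big(1+(2t+p)2^d\big)^{p}\le(4d)^t\,(t+2)^{\Oh_\cF(1)}.
\]
Each node takes time $n^{d+\Oh(1)}$, and a depth-first traversal uses polynomial space.
\end{proof}

\subsection{The algorithms for \probF}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both algorithms produce a list of sets, and accept if one of them is connected, $t$-secluded, $\cF$-free and of weight at least $w$. So they never accept a no-instance. A yes-instance has a seclusion-maximal solution $C$.

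For (i), consider every vertex $r$ and every $\cF$-free set $A$ with $|A|\le dp$. If all graphs in $\cF$ are connected, consider only $A=\emptyset$. Run the procedure of Lemma~\ref{lem:sample} for $r$ and $\cU_A$ independently $\lceil\alpha_d^{\,t}\rceil$ times. As in the proof of Theorem~\ref{thm:count}, for some pair $(r,A)$ each run outputs $C$ with probability at least $\alpha_d^{-t}$. Hence $C$ is found with probability at least $1-1/e$. For (ii), apply Lemma~\ref{lem:det} to every vertex $r$.
\end{proof}

\section{Secluded trees and other subgraphs of bounded treewidth}\label{sec:tw}

In this section we fix an integer $\eta\ge1$ and a CMSO-definable property $\Pi$ such that every graph with property $\Pi$ has treewidth at most $\eta$. The property need not be hereditary, and hidden constants may depend on $\Pi$. We assume that $t\ge1$, since for $t=0$ it suffices to examine the components of $G$.

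Enumeration is no longer possible: already for trees, there can be $\Omega((n/t)^t)$ seclusion-maximal sets~\cite{JKW}. Instead, we first confine the solution to a region that is close to having bounded treewidth. We then split this region into $\Oh(t)$ parts with boundaries of constant size.

\subsection{Confining the solution}

The exchange argument in the next proof comes from the work of Jansen, de Kroon and W{\l}odarczyk on $\mathcal{H}$-treewidth~\cite{JKW5}. We combine it with branching in order to capture all solutions.

\begin{lemma}\label{lem:local}
In time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ one can compute a set $M$ with $\tw(G-M)\le\eta$ and a family $\cR$ of $2^{\Oh(t)}n$ sets such that the following hold.
\begin{itemize}
\item Every $R\in\cR$ satisfies $|N(R)|\le t$ and $|R\cap M|\le t$.
\item Every nonempty connected $t$-secluded set $C$ with $\tw(G[C])\le\eta$ is contained in some $R\in\cR$ with $R\cap M=C\cap M$.
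\end{itemize}
\end{lemma}

\begin{proof}
We start with $M=V(G)$ and work in rounds, maintaining $\tw(G-M)\le\eta$. A round begins with $\cR=\emptyset$ and, for every vertex $r$, explores a search tree on pairs $(S,H)$ with root $(\{r\},\emptyset)$. At a node, let $T=H\cup(M\setminus S)$ and use the first of the following cases that applies.
\begin{enumerate}
\item If $|H|>t$, stop.
\item If $|S\cap M|>t$, \emph{report} the set $Q=S\cap M$ and stop.
\item If $\lambda(S,T)>2t$, find $2t+1$ paths from $S$ to $T$ that are pairwise disjoint outside $S$. \emph{Report} the set $Q$ of those of their ends in $T$ that belong to $M$, and stop.
\item Replace $S$ by $R_G(S,T)$, which changes neither $S\cap M$ nor $T$. If $N(S)\subseteq H$, add $S$ to $\cR$ and stop. Otherwise pick $v\in N(S)\setminus H$, and branch by adding $v$ either to $H$ or to $S$.
\end{enumerate}

Along a branch, a vertex is added to $H$ at most $t+1$ times, and this does not decrease $\lambda(S,T)$. A vertex $v\in M$ is added to $S$ at most $t+1$ times. Such a step decreases $\lambda(S,T)$ by at most one, because $N(Y\setminus\{v\})\subseteq N(Y)\cup\{v\}$ for every $Y$. Adding a vertex outside $M$ to $S$ increases $\lambda(S,T)$, by Lemma~\ref{lem:push}(b). We branch only when $\lambda(S,T)\le2t$, so the depth is $\Oh(t)$.

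Every reported set satisfies $Q\subseteq M$ and $|Q|\le2t+1$. For each of them we use Lemma~\ref{lem:twdel} on $G-(M\setminus Q)$ to look for fewer than $|Q|$ vertices whose deletion leaves treewidth at most $\eta$. If we find such a set $Q'$, we replace $M$ by $(M\setminus Q)\cup Q'$ and start a new round. Otherwise we return $M$ and $\cR$. There are at most $n+1$ rounds, and the first property is clear.

For the second property, consider the last round and a set $C$ as in the statement, and let $r\in C$. Let $C^*\supseteq C$ be inclusion-maximal among the connected $t$-secluded sets with $C^*\cap M=C\cap M$. Follow the branch that maintains $S\subseteq C^*$ and $H\subseteq N(C^*)$. The replacement in case~4 preserves this invariant. Indeed, $C^*\cup R_G(S,T)$ is connected, is $t$-secluded by Lemma~\ref{lem:push}(c), and has the same intersection with $M$ as $C^*$, so it equals $C^*$. The branch does not stop in case~1. If it stops in case~4, then $S=C^*$ is added to $\cR$, as required.

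Suppose instead that the branch reports a set $Q$. We claim that $|Q\cap C|\ge t+1$. This is clear in case~2. In case~3, at least $t+1$ of the paths avoid $N(C^*)$. They lie in $C^*$, so they end in distinct vertices of $T\cap C^*\subseteq M\cap C$, proving the claim. Now $Q'=(Q\setminus C)\cup N(C)$ is smaller than $Q$. Every component of $G-((M\setminus Q)\cup Q')$ lies either in $C$ or in $V(G)\setminus M$, and so has treewidth at most $\eta$. Hence $M$ would have been improved, a contradiction.
\end{proof}

\subsection{The single-exponential algorithm}

We adapt the protrusion decomposition of Kim et al.~\cite{Kim}. In our setting the sparsity comes from the unknown solution, which may be a small part of the region.

\begin{lemma}\label{lem:decomp}
Let $M_0\subseteq R\subseteq V(G)$ satisfy $|M_0|\le t+1$ and $\tw(G[R\setminus M_0])\le\eta$. In polynomial time one can compute a set $Y$ with $M_0\subseteq Y\subseteq R$ such that every component of $G[R\setminus Y]$ has at most $3\eta+2$ neighbors in $Y$. If there is a $t$-secluded set $C\supseteq M_0$ with $\tw(G[C])\le\eta$, then $|Y|=\Oh(t)$.
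\end{lemma}

\begin{proof}
Take a rooted tree decomposition of $G[R\setminus M_0]$ of width at most $\eta$. For a node $b$, let $V_b$ be the union of the bags in the subtree of $b$. Call a connected subset of $R\setminus M_0$ \emph{rich} if it has at least $\eta+1$ neighbors in $M_0$. Process the nodes bottom-up, and mark $b$ if $V_b$ contains a rich set $K_b$ that avoids the bags of all nodes marked so far.

After $b$ has been processed, every rich subset of $V_b$ meets a marked bag. This is clear if $b$ is not marked. If $b$ is marked, then a rich subset of $V_b$ avoiding the bag of $b$ lies in $V_c$ for a child $c$, and we use induction.

It follows that the sets $K_b$ are pairwise disjoint. Indeed, let $b'$ be marked before $b$. The connected set $K_b$ avoids the bag of $b'$, so it is either contained in $V_{b'}$ or disjoint from it. The first option is excluded by the previous paragraph.

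Let $m$ be the number of marked nodes, and close the set of marked nodes under least common ancestors. The closure has at most $2m$ nodes, and every component of the rest of the tree is adjacent to at most two of them~\cite{FLMS}. Let $Y$ consist of $M_0$ and the bags of the closure. A component of $G[R\setminus Y]$ has at most $2(\eta+1)$ neighbors in $Y\setminus M_0$. It is not rich, so it has at most $\eta$ neighbors in $M_0$.

Now let $C$ be as in the statement, and let $m'\ge m-t$ be the number of sets $K_b$ that avoid $N(C)$. Each of them is connected and has a neighbor in $C$, so it lies in $C$. Contracting them gives a minor of $G[C]$ with $m'+|M_0|$ vertices and at least $(\eta+1)m'$ edges. Thus $(\eta+1)m'\le\eta(m'+|M_0|)$, that is, $m'\le\eta|M_0|$. Hence $m=\Oh(t)$ and $|Y|=\Oh(t)$.
\end{proof}

\begin{theorem}\label{thm:tw}
Let $\Pi$ be a CMSO-definable property such that the graphs satisfying it have bounded treewidth. Then \probPi can be solved deterministically in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
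\end{theorem}

\begin{proof}
Let $\varphi$ express that a graph is connected and has property $\Pi$. We generate $2^{\Oh(t)}\cdot n^{\Oh(1)}$ candidate sets and accept if one of them is a solution. A candidate is tested in polynomial time, by first checking its treewidth and then checking $\varphi$. It suffices to show that if $C$ is a solution, then some candidate is a solution. Below, to guess means to try all possibilities. A guess is abandoned if it violates a size bound proved for the correct guess.

Apply Lemma~\ref{lem:local}. Guess a vertex $r\in C$ and a set $R\in\cR$ with $C\subseteq R$ and $R\cap M=C\cap M$. Compute $Y$ by Lemma~\ref{lem:decomp} for $M_0=(R\cap M)\cup\{r\}\subseteq C$. The set $Y\cup N(R)$ has $\Oh(t)$ vertices. Guess its partition into the set $Y_1$ of vertices in $C$, the set $Y_2$ of vertices in $N(C)$, and the rest $Y_3$.

For nonempty $B\subseteq Y_1$, let $P_B$ be the union of the components $Q$ of $G[R\setminus Y]$ with $N(Q)\cap Y_1=B$. Let $\mathcal{B}=\{B: P_B\neq\emptyset\}$. Every $B\in\mathcal{B}$ has size at most $3\eta+2$, so $G[P_B\cup B]$ has treewidth at most $4\eta+2$. Since $C$ is connected and contains $r\in Y_1$, every component that meets $C\cup N(C)$ has a neighbor in $Y_1$. Therefore
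\begin{equation}\label{eq:cover}
C\cup N(C)\subseteq Y_1\cup Y_2\cup\bigcup_{B\in\mathcal{B}}P_B .
\end{equation}

We claim that $|\mathcal{B}|=\Oh(t)$. At most $t$ of the sets $P_B$ meet $N(C)$, and the others lie in $C$. Go through the latter one at a time, starting from the graph $G[Y_1]$. If $B$ contains two vertices that are not yet adjacent, join them by contracting a component of $G[P_B]$ into one of them. The resulting graph on $Y_1$ is a minor of $G[C]$. Each $B$ that we considered either contributed a new edge to this graph or is a clique in it. Thus $|\mathcal{B}|\le t+(\eta+2^\eta)|Y_1|$.

A \emph{partial solution} for $B$ is a set $Z\subseteq P_B$ with no neighbor in $Y_3$. Its \emph{cost} is $|N(Z\cup B)\cap P_B|$. Its \emph{type} is the type, with respect to $\varphi$, of $G[Z\cup B]$ with boundary $B$ in a fixed order. The set $C\cap P_B$ is a partial solution of cost $|N(C)\cap P_B|$. By~\eqref{eq:cover}, these costs sum to $|N(C)|-|Y_2|$.

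Guess the type and the cost of $C\cap P_B$ for every $B\in\mathcal{B}$. There are $2^{\Oh(|\mathcal{B}|)}\binom{t+|\mathcal{B}|}{t}=2^{\Oh(t)}$ possibilities. For each $B$, find a heaviest partial solution $Z_B$ of the guessed type and cost. This is done by Lemma~\ref{lem:cmso}(b) in $G[P_B\cup B]$, with labels for the boundary vertices and for the vertices that have a neighbor in $Y_3$. The candidate is
\[
C'=Y_1\cup\bigcup_{B\in\mathcal{B}}Z_B .
\]

For the correct guesses, $\omega(C')\ge\omega(C)$ by~\eqref{eq:cover}. We obtain $C'$ from $C$ by replacing the sets $C\cap P_B$ with $Z_B$ one at a time. At every stage, $P_B$ is attached to the rest of the current set only through $B$. So Lemma~\ref{lem:cmso}(a) shows that $G[C']$ satisfies $\varphi$. Finally, $C'$ has no neighbor in $Y_3$. Hence each of its neighbors lies in $Y_2$ or in one of the sets $N(Z_B\cup B)\cap P_B$, and $|N(C')|\le|N(C)|\le t$.
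\end{proof}

Excluding a fixed minor is CMSO-definable, and excluding a planar minor bounds the treewidth~\cite{RS}. This gives the following corollary. The possibility of treating such properties by recursive understanding was pointed out in~\cite{GHLM}.

\begin{corollary}
\probPi can be solved in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ if $\Pi$ is defined by a finite set of forbidden minors that includes a planar graph. In particular, a heaviest $t$-secluded induced tree can be found in this time.
\end{corollary}

\section{Lower bounds}\label{sec:lower}

\subsection{The number of seclusion-maximal sets}

We first show that the base in Theorem~\ref{thm:count} cannot be lowered, even at the price of a polynomial factor.

\begin{theorem}\label{thm:tight}
Let $d\ge3$, $\cF=\{K_d\}$ and $0<b<\alpha_d$. There is no polynomial $P$ such that, for all graphs and all $t$, every vertex lies in at most $b^tP(n)$ seclusion-maximal $t$-secluded sets.
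\end{theorem}

\begin{proof}
We define rooted graphs $J_h$ together with certain vertex sets called \emph{cuts}. The graph $J_0$ consists of a root, a clique on $d$ vertices, and a path of length two from the root to each clique vertex. A cut of $J_0$ is a single clique vertex. For $h\ge1$, the graph $J_h$ consists of a new root adjacent to the roots of two copies of $J_{h-1}$. A cut of $J_h$ is either the root alone, or the union of a cut of the first copy and a cut of the second copy.

Let $G$ consist of a vertex $r$ adjacent to the roots of $m$ copies of $J_h$. Choose a cut in each copy, let $X$ be their union, and let $C$ be the component of $G-X$ that contains $r$. Then $C$ is $K_d$-free and $N(C)=X$.

We claim that $C$ is seclusion-maximal. Let $C'\supsetneq C$ be connected and $K_d$-free. A clique vertex of $X$ remains in $N(C')$, because the rest of its clique lies in $C$. Every other vertex $v\in X$ is the root of a copy of some $J_j$ with $j\ge1$. These copies are pairwise disjoint and contain no other vertex of $X$. If $v\notin C'$, then $v\in N(C')$. If $v\in C'$, then each of the two copies of $J_{j-1}$ below $v$ meets $N(C')$, since it is connected, adjacent to $v$ and not contained in $C'$. The second case occurs at least once, because $C'$ contains a vertex of $X$. Hence $|N(C')|>|N(C)|$.

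Let $f_h(y)=\sum y^{|X|}$, where the sum is over the cuts $X$ of $J_h$. Then $f_0(y)=dy$ and $f_h(y)=y+f_{h-1}(y)^2$. Let $q=1-1/d$, and note that $d/\alpha_d=q$ and $1/\alpha_d+q^2=q$. Fix $y$ with $1/\alpha_d<y<1/b$. Then $f_0(y)>q$, and by induction
\[
f_h(y)-q\ge f_{h-1}(y)^2-q^2\ge2q\,\big(f_{h-1}(y)-q\big)>0.
\]
Since $2q>1$, we can fix $h$ with $f_h(y)>1$. The sum of $y^{|N(C)|}$ over the seclusion-maximal sets $C\ni r$ is at least $f_h(y)^m$, which grows exponentially in $n$ as $m\to\infty$. A bound of $b^tP(n)$ would make this sum at most $P(n)\sum_{t\ge0}(by)^t=P(n)/(1-by)$, a contradiction.
\end{proof}

\subsection{The running time}

Our remaining lower bounds come from one reduction. A \emph{constraint system} consists of variables over a common finite domain and a list of forbidden nonempty partial assignments. It is \emph{satisfiable} if some assignment extends none of them.

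Let $\Pi_\triangle$ be the property that every cycle whose edges all lie in triangles has length three. For $\ell\ge4$, let $O_\ell$ be obtained from a cycle of length $\ell$ by adding, for each edge, a new vertex adjacent to both its ends. The graph $O_\ell$ violates $\Pi_\triangle$, but it satisfies $\Pi_\triangle$ after the deletion of any one vertex.

\begin{lemma}\label{lem:csp}
Let $\Pi$ be $K_d$-freeness and $O=K_d$ with $d\ge3$, or let $\Pi=\Pi_\triangle$ and $O=O_\ell$. Given a constraint system with $t$ variables and domain $V(O)$, one can construct in polynomial time an instance of \probPi with unit weights and parameter $t$ that is a yes-instance if and only if the system is satisfiable.
\end{lemma}

\begin{proof}
For each variable take a copy of $O$, called its gadget, whose vertices represent the values of the variable. Add a vertex $r$, and join it to every gadget vertex by a separate path of length two. For each forbidden partial assignment, add a vertex adjacent to the gadget vertices that represent its values. Let $G$ be the resulting graph, and let $w=|V(G)|-t$.

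Every triangle of $G$ lies inside a gadget. So an induced subgraph has property $\Pi$ if and only if it misses a vertex of every gadget. The sets of size at least $w$ with property $\Pi$ are thus exactly the sets $V(G)\setminus X$, where $X$ consists of one vertex from each gadget. All of them are $t$-secluded. The graph $G-X$ is connected if and only if no vertex added for a forbidden partial assignment has all its neighbors in $X$. This says precisely that the assignment given by $X$ satisfies the system.
\end{proof}

In the next theorem, $2^{o(t)}$ means $2^{t/f(t)}$ for a computable, nondecreasing and unbounded function $f$. The theorem also holds with randomized algorithms in both the hypotheses and the conclusions.

\begin{theorem}\label{thm:time}
Let $d\ge3$, and consider \probF for $\cF=\{K_d\}$ with unit weights.
\begin{itemize}
\item[(a)] If it can be solved in time $b^t\cdot n^{\Oh(1)}$ for some $b<d$, then for some $\beta<2$, the satisfiability of CNF formulas with $N$ variables and $m$ clauses of arbitrary length can be decided in time $\beta^N(N+m)^{\Oh(1)}$.
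\item[(b)] If it can be solved in time $2^{o(t)}\cdot n^{\Oh(1)}$, then $\mathrm{FPT}=\mathrm{W}[1]$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We may assume $b>1$. Choose $s$ so large that $a=\lfloor s\log_2d\rfloor$ satisfies $\beta:=b^{s/a}<2$. Let $z=\lceil\log_\beta(m+1)\rceil$.

Suppose first that every clause has at most $z$ literals. We use the usual block encoding, as in~\cite{Lampis}. Split the variables into blocks of size at most $a$. Represent each block by $s$ variables with $d$ values, using a surjection onto the truth assignments of the block. A clause depends on at most $sz$ new variables, and we forbid those of their at most $d^{sz}=(m+1)^{\Oh(1)}$ assignments that falsify it. The system has $s\lceil N/a\rceil$ variables, so Lemma~\ref{lem:csp} decides it in time $\beta^N(N+m)^{\Oh(1)}$.

For a general formula we use Schuler's width reduction~\cite{Schuler}. We may assume that no clause contains a variable twice. While some clause has more than $z$ literals, branch: either shorten it to its first $z$ literals, or set these literals to false and simplify. A branch has at most $m$ steps of the first kind. Hence at most $\binom{m+j}{j}\le(m+1)^j$ leaves are reached by exactly $j$ steps of the second kind, and each of them has at most $N-zj$ variables. Up to polynomial factors, the total time is
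\[
\sum_{j=0}^{N}(m+1)^j\beta^{N-zj}\le(N+1)\beta^N .
\]

(b) We encode each vertex of a clique by logarithmically many variables, a standard device. Take an instance of the W[1]-complete problem \textsc{Multicolored Clique} with $k\ge2$ color classes. Add isolated vertices so that all classes have size $d^{\,h}$, with $h\ge1$ as small as possible. Encode the vertex chosen from each class by $h$ variables with $d$ values, and forbid every nonadjacent pair from different classes. This system has polynomial size and $t=kh$ variables. By Lemma~\ref{lem:csp}, it can be decided in time $2^{kh/f(kh)}$ times a polynomial. If $f(h)\ge k$, this is polynomial. Otherwise $h$ is bounded by a computable function of $k$, and we use brute force.
\end{proof}

\subsection{Deletion does not determine seclusion}

For hereditary CMSO-definable properties closed under disjoint union, Agrawal et al.~\cite{Agrawal} showed that fixed-parameter tractability of $\Pi$-\textsc{Deletion} transfers, non-uniformly, to several related decomposition problems. Theorems~\ref{thm:main} and~\ref{thm:tw} might suggest that it transfers to \probPi as well. It does not, unless $\mathrm{FPT}=\mathrm{W}[1]$.

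\begin{theorem}\label{thm:hard}
The property $\Pi_\triangle$ is hereditary, CMSO-definable and closed under disjoint union. One can decide in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ whether deleting at most $k$ vertices gives a graph with this property. Yet \textsc{Connected Secluded $\Pi_\triangle$-Subgraph} is $\mathrm{W}[1]$-hard parameterized by $t$, even with unit weights.
\end{theorem}

\begin{proof}
The first sentence is immediate from the definition. For the second, we show that a graph has property $\Pi_\triangle$ if and only if the incidence graph between its vertices and its triangles is a forest.

If the incidence graph is a forest, then the triangles can be ordered so that each shares at most one vertex with the union of the earlier ones. Every cycle in their union is then a triangle. Conversely, suppose that the incidence graph has a cycle through $j\ge2$ vertices and $j$ triangles. If $j\ge4$, these vertices form a cycle that violates $\Pi_\triangle$. If $j=2$, two triangles share an edge. The same holds for $j=3$, because the three vertices form a triangle that shares an edge with each of the three given ones. Two triangles with a common edge contain a cycle of length four that violates $\Pi_\triangle$.

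So the deletion problem is an instance of \textsc{Feedback Vertex Set} in the hypergraph of triangles, where deleting a vertex also removes the hyperedges containing it. Choudhary et al.~\cite{CKLPS} solve this problem in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ for hyperedges of bounded size.

For hardness, take an instance of \textsc{Multicolored Clique} with $t\ge2$ classes. Add isolated vertices so that each class has $2\ell$ vertices for some $\ell\ge4$. Use one variable per class, forbid all nonadjacent pairs from different classes, and apply Lemma~\ref{lem:csp} with $O=O_\ell$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorems~\ref{thm:count} and~\ref{thm:tight} determine the worst-case growth rate of the number of seclusion-maximal sets for every $d\ge3$. For finding a single heaviest set, Theorems~\ref{thm:main} and~\ref{thm:time} leave the interval between $d$ and $d+1+\frac1{d-1}$. An algorithm with a base below $\alpha_d$ would have to avoid listing all seclusion-maximal sets. We do not know whether the base $d$ can be reached. We also do not know whether the base $\alpha_d$ can be achieved deterministically, or whether the factor $(n+1)^{dp}$ in Theorem~\ref{thm:count} can be replaced by a polynomial in $t$.

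For infinite sets of forbidden subgraphs, Theorem~\ref{thm:hard} shows that a classification needs a finer criterion than the complexity of $\Pi$-\textsc{Deletion}. Natural next cases are planar graphs and, more generally, minor-closed properties of unbounded treewidth.

\end{document}
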